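# Order theory for contractive splitting methods

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the orders attainable by splitting methods for $\dot x=(A+B)x$ that never increase the energy, whatever the step size. If $A$ is skew-adjoint and $B$ is self-adjoint and dissipative, skew-adjoint corrections give order $2s$ with $s$ dissipative substeps, which is optimal. If $A$ is dissipative and $B$ is sectorial, every order is attained with equal positive steps for $A$ and complex steps for $B$. With $s$ such steps, the smallest sector containing them has an angle of exact order $1/s$. For general pairs of dissipative operators the order is at most two, even if linear combinations, resolvents and arbitrary complex coefficients are allowed.

## 1 Energy dissipation and splitting methods

Along the solutions of
$$\dot x=(A+B)x,\qquad x\in\mathbb C^d,\tag{1.1}$$
the energy $H(x)=\frac12|x|^2$ satisfies $\dot H=\operatorname{Re}\langle x,Ax\rangle+\operatorname{Re}\langle x,Bx\rangle$. For $0\le\alpha\le\pi/2$, let $\mathcal D_\alpha$ be the set of square matrices $B$, of any size, such that $-\langle x,Bx\rangle$ lies in the closed sector $|\arg z|\le\alpha$ for all $x$. The matrices in $\mathcal D_{\pi/2}$ are *dissipative*, and those in $\mathcal D_\alpha$ with $\alpha<\pi/2$ are *sectorial*. The basic example is
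$$A^*=-A,\qquad B^*=B\le0.\tag{1.2}$$
It covers convection–diffusion equations, Schrödinger equations with absorption, and linear port-Hamiltonian systems in their energy inner product.

A splitting method advances the two parts separately, most often through a product
$$\Psi_h=e^{a_shA}e^{b_shB}\cdots e^{a_1hA}e^{b_1hB}e^{a_0hA}.\tag{1.3}$$
It has *order* $p$ if $\Psi_h=e^{h(A+B)}+\mathcal O(h^{p+1})$ for all matrices $A,B$. It is *contractive* on a class of pairs $(A,B)$ if $\|\Psi_h\|\le1$ for every pair in the class and every $h>0$. For $B\in\mathcal D_\beta$, the factor $e^{bhB}$ is a contraction when $|\arg b|\le\pi/2-\beta$. Strang splitting is therefore contractive for all dissipative pairs, and it has order two.

Whether one can do better for systems evolving in a semigroup is an old question; see the surveys [1, 2]. Sheng [3], Suzuki [4] and Goldman and Kaper [5] showed that real methods (1.3) of order three need negative steps. Sheng's result extends to linear combinations of products with non-negative weights. Extrapolation uses negative weights and is not covered.

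Complex steps with positive real parts were used by Castella et al. [6] and by Hansen and Ostermann [7] to reach order 14, and by Blanes et al. [8] to reach order 16. These schemes require both operators to be sectorial, so they do not apply to (1.2). With real positive $a_j$ and $\operatorname{Re}b_j>0$, the schemes in [6, 8] have order four and six. Beauchard, Laurent and Marbach [9] used control theory to obtain every order with $a_j>0$ and $b_j\in\mathbb C$. That result does not control the sign of $\operatorname{Re}b_j$, and so does not give contractivity.

Commutators offer another route. With the force-gradient term alone, positive methods stop at order four [10, 11]. Mönch and Marheineke [12] constructed dissipative commutator-based schemes up to order six for linear port-Hamiltonian systems. Recent work on the nonlinear case includes energy-consistent splittings [13] and fourth order discrete gradient schemes [14].

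Our starting point is the order theory of Eidnes [15], which builds on McLaren and Quispel [16]. A discrete gradient step $\hat x-x=h\overline S\,\overline\nabla H(x,\hat x)$ conserves $H$ for every skew-symmetric $\overline S$. Eidnes takes $\overline S$ to be a series whose terms are skew-symmetric by a parity rule, and determines these terms from the order conditions. He considers neither dissipation nor splitting. We apply the same principle to the conservative factors of a splitting method. The new difficulty is that part of the error is self-adjoint and cannot be absorbed directly by a skew-adjoint term.

We are not aware of an earlier proof that contractive splitting methods of every order exist for (1.2), nor of an order barrier for linear combinations with unrestricted weights. Both are given here. Together with an extension to sectorial operators, they show that *the highest order of a splitting scheme contractive on $\mathcal D_\alpha\times\mathcal D_\beta$ is two if $\alpha=\beta=\pi/2$, and is unbounded otherwise.*

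We proceed from the special case to the general one. Section 2 contains two algebraic lemmas. Section 3 treats (1.2) by skew-adjoint corrections. Section 4 lets $A$ be dissipative and $B$ sectorial, and Section 5 proves the barrier for general dissipative pairs. Section 6 gives applications to unbounded and time-dependent operators.

## 2 A preliminary analysis of the order conditions

Fix $p$. We compute with complex polynomials in two non-commuting symbols $A$ and $B$, setting all words of more than $p$ letters to zero. Exponentials and logarithms are then finite sums. Let $\mathfrak g$ be the Lie algebra generated by $A$ and $B$. By the Baker–Campbell–Hausdorff (BCH) formula, $\exp\mathfrak g$ is a group, as is the exponential of any subalgebra. If a product of exponentials equals $e^{A+B}$ in this group, then substituting matrices $hA$ and $hB$ gives a method of order $p$.

Let $\mathfrak g_m$ be the *real* span of the iterated commutators with exactly $m$ factors $B$, so that $\mathfrak g_0=\mathbb RA$. Put
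$$\mathfrak k=\mathfrak g_0\oplus\mathfrak g_2\oplus\mathfrak g_4\oplus\cdots,\qquad B_k=\operatorname{ad}_A^kB .$$
The space $\mathfrak k$ is a real Lie algebra, and $B_k$ has degree $k+1$.

**Lemma 2.1.** *The space $\mathfrak k$ is contained in the real Lie algebra generated by $A$ and $\mathrm iB$. In particular, its elements become skew-adjoint when matrices satisfying (1.2) are substituted.*

*Proof.* Replacing $B$ by $\mathrm iB$ multiplies an element of $\mathfrak g_m$ by $\mathrm i^m$, which is $\pm1$ for even $m$. Under (1.2), both $A$ and $\mathrm iB$ are skew-adjoint, and so are their commutators. ∎

**Lemma 2.2.** *For $m\ge2$, the space $\mathfrak g_m$ is spanned by the elements $[B_k,W]$ with $2k+2\le p$ and $W\in\mathfrak g_{m-1}$ homogeneous.*

*Proof.* Since $\operatorname{ad}_A$ is a derivation, $\mathfrak g_m$ is spanned by iterated commutators of $m$ of the elements $B_k$. By the Jacobi identity, each of these is a combination of nested commutators
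$$[B_{k_1},[B_{k_2},\dots,[B_{k_{m-1}},B_{k_m}]\dots]]$$
in which one prescribed factor stands last. Prescribe a factor of largest index. The degree is then at least $k_1+k_m+2\ge2k_1+2$, so the commutator vanishes unless $2k_1+2\le p$. ∎

**Example 2.1.** With $c=\frac12-\frac{\sqrt3}6$, the force-gradient scheme
$$e^{chA}\,e^{hB/2}\,\exp\Big(\tfrac{h}{\sqrt3}A-\tfrac{2-\sqrt3}{24}h^3[B,[B,A]]\Big)\,e^{hB/2}\,e^{chA}$$
is known to have order four; compare [17]. Its correction lies in $\mathfrak g_2$, so it is contractive for (1.2). At higher orders the error also has components in $\mathfrak g_3,\mathfrak g_5,\dots$, which are self-adjoint. Removing these is the task of the next section.

## 3 Skew-adjoint corrections

**Definition 3.1.** A *corrected splitting method* with $s$ dissipative substeps is a product
$$\Psi_h=e^{K_s}e^{b_shB}e^{K_{s-1}}\cdots e^{K_1}e^{b_1hB}e^{K_0},\tag{3.1}$$
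where $b_i>0$ and each $K_i$ is an element of $\mathfrak k$ evaluated at $(hA,hB)$.

By Lemma 2.1, every method (3.1) is contractive for (1.2). The $K_i$ can thus be chosen with only the order in mind, like the matrix $\overline S$ in [15].

**Theorem 3.1.** *For every $s\ge1$ there is a method (3.1) of order $2s$ in which $b_1,\dots,b_s$ are the Gauss weights on $[0,1]$.*

*Proof.* Let $p=2s$, let $c_1<\dots<c_s$ be the Gauss nodes, and put
$$B(t)=e^{-tA}Be^{tA}=\sum_k\frac{(-t)^k}{k!}B_k .$$
For $Z_0,\dots,Z_s\in\mathfrak g_2\oplus\mathfrak g_4\oplus\cdots$, consider
$$\Psi=e^Ae^{Z_0}\,\Theta_s\cdots\Theta_1,\qquad\Theta_i=e^{-Z_i}e^{b_iB(c_i)}e^{Z_i}.$$
We have $\Theta_i=U_i^{-1}e^{b_iB}U_i$ with $U_i=e^{c_iA}e^{Z_i}$. Since $\exp\mathfrak k$ is a group, $\Psi$ has the form (3.1). It remains to choose the $Z_i$ so that
$$E:=\log(e^{-A}\Psi)-\log(e^{-A}e^{A+B})$$
vanishes. Write $E=\sum_{m\ge1}E_m$ with $E_m\in\mathfrak g_m$.

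For every choice of the $Z_i$,
$$E_1=\sum_ib_iB(c_i)-\int_0^1B(t)\,\mathrm dt=0,$$
because $B(t)$ is a polynomial of degree at most $2s-1$ in $t$. Suppose that $E_1=\dots=E_{m-1}=0$ for some $m\ge2$.

If $m$ is even, replace $Z_0$ by $Z_0-E_m$. By the BCH formula this cancels $E_m$ and otherwise changes only terms with more than $m$ factors $B$.

If $m$ is odd, replace $Z_i$ by $Z_i+W_i$ for $i=1,\dots,s$, with $W_i\in\mathfrak g_{m-1}$. Since $\log\Theta_i=b_ie^{-\operatorname{ad}Z_i}B(c_i)$, the components $E_1,\dots,E_{m-1}$ are unchanged, and $E_m$ changes by
$$T(W_1,\dots,W_s)=\sum_{i=1}^sb_i[B(c_i),W_i].$$
We claim that the linear map $T$ is onto $\mathfrak g_m$. The nodes are distinct and the weights are non-zero. For each $k\le s-1$ there are therefore real numbers $\lambda_{ik}$ with
$$\sum_ib_i\lambda_{ik}\frac{(-c_i)^l}{l!}=\delta_{kl},\qquad l=0,\dots,s-1 .$$
For homogeneous $W\in\mathfrak g_{m-1}$ this gives
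$$T(\lambda_{1k}W,\dots,\lambda_{sk}W)=[B_k,W]+\text{terms of higher degree in }\mathfrak g_m .$$
By Lemma 2.2, the leading terms span $\mathfrak g_m$. The claim follows by descending induction on the degree, and so $E_m$ can be cancelled in this case too. The process ends at $m=p$. ∎

With all $Z_i=0$, the product in the proof is the Gauss splitting of [17, 18]. A factor $e^{K_i}$ may be replaced, without loss of order or contractivity, by the discrete gradient step $\hat x-x=\Sigma_i\,(x+\hat x)/2$. Here $\Sigma_i$ is the Taylor polynomial of degree $2s-1$ of $2\tanh(K_i/2)$, which is skew-adjoint.

### 3.1 Removal of the commutators

**Corollary 3.2.** *For every $s$ there is a product (1.3) of order $2s$ with real $a_j$, in which $s$ of the $b_j$ are positive and all the others are purely imaginary. It is contractive for (1.2).*

*Proof.* Let $\mathfrak u$ be the real Lie algebra generated by $A$ and $\mathrm iB$. By Lemma 2.1, it suffices to write every $e^Z$ with $Z\in\mathfrak u$ as a finite product of factors $e^{aA}$ and $e^{\mathrm ibB}$ with real $a,b$. Such factors are unitary under (1.2).

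This is the Chow–Rashevskii argument. Let $w$ be a nested commutator of degree $n$ in $A$ and $\mathrm iB$, and let $t\in\mathbb R$. The corresponding nested group commutator, with $t$ inserted in one of its letters, equals $\exp(tw+\text{terms of degree}>n)$. If $Z$ has only terms of degree at least $n$, multiplication by finitely many such commutators removes its terms of degree $n$. After $p$ steps we reach the identity. ∎

### 3.2 The number of dissipative substeps

No choice of unitary factors improves on Theorem 3.1. The proof uses the short-time decay rate associated with the hypocoercivity index [19].

**Proposition 3.3.** *For every $s$ there are matrices of size $s+1$ satisfying (1.2), and a constant $c>0$, such that for all small $h>0$*
$$\big\|U_se^{\beta_sB}\cdots U_1e^{\beta_1B}U_0-e^{h(A+B)}\big\|\ge ch^{2s+1}$$
*for all unitary matrices $U_i$ and all $\beta_i\in\mathbb C$.*

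*Proof.* Let $A$ be real, skew-symmetric and tridiagonal with non-zero off-diagonal entries, and let $B=-e_1e_1^T$. Choose a unit vector $x$ that satisfies the $s$ linear conditions
$$e_1^TU_{i-1}\cdots U_0x=0,\qquad i=1,\dots,s.$$
Each exponential in the product then fixes the vector it acts on, so the product maps $x$ to a unit vector.

Put $y(t)=e_1^Te^{t(A+B)}x$. The rows $e_1^T(A+B)^k$, $0\le k\le s$, are linearly independent. Hence $\sum_{k\le s}|y^{(k)}(0)|^2$ is bounded below, uniformly over unit vectors $x$. The Taylor polynomial of $y$ of degree $s$ therefore has norm at least $c_1h^{s+1/2}$ in $L^2(0,h)$, while the remainder has norm $\mathcal O(h^{s+3/2})$. It follows that
$$1-|e^{h(A+B)}x|^2=2\int_0^h|y(t)|^2\,\mathrm dt\ge c_2h^{2s+1}.$$
The two images of $x$ thus differ in length by at least $\frac12c_2h^{2s+1}$. ∎

## 4 Forward methods for a sectorial operator

If $A$ is only dissipative, its steps must be non-negative. If $B$ is only sectorial, purely imaginary steps are no longer available. The freedom that remains is to multiply each positive step of $B$ by a complex number $1+v$ close to one. We show that this is enough.

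Put $L=A+B$, and use $L$ and $B$ as the generators of $\mathfrak g$. For $\lambda\ne0$, let $\sigma_\lambda$ be the automorphism with $\sigma_\lambda L=L$ and $\sigma_\lambda B=\lambda B$. Let $\mathfrak n$ be the complex ideal generated by $B$. For $w\in\mathbb C^k$, define
$$F(w)=e^{L+w_1B}\cdots e^{L+w_kB}\in e^{kL}\exp\mathfrak n,$$
$$V(w)=\operatorname{span}_j\{\partial_jF(w)\,F(w)^{-1}\}\subset\mathfrak n .$$
For concatenated vectors we have
$$V(w,w')=V(w)+\operatorname{Ad}_{F(w)}V(w').\tag{4.1}$$

The next lemma is a version of the controllability of complex systems established in [9]. Its proof combines a maximal-rank argument with a symmetry argument, both familiar from control theory [20].

**Lemma 4.1.** *There are $k$ and $w^*\in\mathbb C^k$ with $F(w^*)=e^{kL}$ and $V(w^*)=\mathfrak n$.*

*Proof.* Let $V_\infty$ be the sum of the spaces $V(w)$ over all vectors $w$ of all lengths. By (4.1), it is invariant under $\exp\operatorname{ad}(L+zB)$ for every $z\in\mathbb C$. This map is unipotent, so its logarithm is a polynomial in it. Thus $V_\infty$ is invariant under $\operatorname{ad}_L$ and $\operatorname{ad}_B$, and is an ideal.

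Taking $k=1$ and $w=0$ shows that $V_\infty$ contains
$$\frac{e^{\operatorname{ad}_L}-1}{\operatorname{ad}_L}B.$$
The inverse of this operator is a polynomial in $\operatorname{ad}_L$. Hence $B\in V_\infty$, and $V_\infty=\mathfrak n$.

Choose $w$ so that $\dim V(w)$ is maximal. By (4.1), $\operatorname{Ad}_{F(w)}V(w')\subset V(w)$ for all $w'$. Therefore $V(w)\supset\operatorname{Ad}_{F(w)}\mathfrak n=\mathfrak n$. Again by (4.1), this property survives when entries are appended to $w$.

Now write $F(w)=e^{kL}e^E$, and suppose that $E\in\mathfrak n$ has only terms of degree at least $n$. This holds initially with $n=1$. Let $\zeta=e^{2\pi\mathrm i/(n+1)}$. Since $F(\zeta^lw)=e^{kL}\exp(\sigma_{\zeta^l}E)$, the BCH formula gives
$$F(w,\zeta w,\dots,\zeta^nw)=e^{(n+1)kL}\exp\Big(\sum_{l=0}^n\sigma_{\zeta^l}E+\text{terms of degree}>n\Big).$$
A term of degree $n$ in $E$ has $m$ factors $B$ for some $1\le m\le n$, and $\sum_l\zeta^{lm}=0$. The new exponent thus has only terms of degree at least $n+1$. Repeating this for $n=1,\dots,p$ produces $w^*$. ∎

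**Theorem 4.2.** *For every $p$ there are $k\in\mathbb N$ and $C_p>0$ with the following property. For every multiple $s>C_p$ of $k$, there is a method of order $p$ of the form*
$$\Psi_h=e^{hA/s}e^{b_shB}\cdots e^{hA/s}e^{b_1hB},\qquad|sb_j-1|\le C_p/s .\tag{4.2}$$
*For each $\beta<\pi/2$, this method is contractive on $\mathcal D_{\pi/2}\times\mathcal D_\beta$ when $s$ is large enough.*

*Proof.* Let $T_N(v)=(e^{A/N}e^{(1+v)B/N})^N$. By the BCH formula,
$$\log T_N(v)=L+vB+\sum_{n=2}^p\sum_{m=1}^{n-1}N^{1-n}P_{nm}(v).$$
Here $P_{nm}(v)$ is a combination of commutators with $m$ factors $B$ and $n-m$ factors $L$. Its coefficients are polynomials in $v$ that do not depend on $N$. The range of $m$ reflects that a non-zero commutator contains both generators.

Take $k$ and $w^*$ from Lemma 4.1, and put $M=|w^*|+1$. For $N\ge\Lambda\ge1$, set $\lambda=\Lambda/N$. Then
$$\sigma_{1/\lambda}\log T_N(\lambda z)=L+zB+\sum_{n,m}N^{1-n+m}\Lambda^{-m}P_{nm}(\lambda z).$$
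Since $1\le m\le n-1$, the last sum is an element of $\mathfrak n$ of size $\mathcal O(\Lambda^{-1})$, uniformly for $|z|\le M$ and $N\ge\Lambda$.

Consider the polynomial maps $\mathbb C^k\to\mathfrak n$ given by
$$G(w)=\log\big(e^{-kL}F(w)\big),$$
$$G_{N,\Lambda}(w)=\log\Big(e^{-kL}\,\sigma_{1/\lambda}\big(T_N(\lambda w_1)\cdots T_N(\lambda w_k)\big)\Big).$$
They differ by $\mathcal O(\Lambda^{-1})$ on the ball $|w-w^*|\le1$. By Cauchy's estimates, so do their derivatives on a smaller ball.

By Lemma 4.1, $G(w^*)=0$ and $G'(w^*)$ is onto. Restrict both maps to an affine subspace through $w^*$ on which $G'(w^*)$ is invertible. The inverse function theorem then gives a fixed $\Lambda$ such that, for every $N\ge\Lambda$, the map $G_{N,\Lambda}$ has a zero $w$ with $|w|\le M$. As $\sigma_\lambda$ fixes $e^{kL}$, we obtain
$$T_N(\lambda w_1)\cdots T_N(\lambda w_k)=e^{k(A+B)}.$$

Substituting $hA/k$ and $hB/k$ gives (4.2), with $s=kN$ and $C_p=k\Lambda M$. Finally, $|\arg b_j|\le\arcsin(C_p/s)$, which is at most $\pi/2-\beta$ for large $s$. ∎

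The rate $1/s$ cannot be improved. The following is a quantitative form of the classical barrier, based on the quadratic obstruction used in [9].

**Proposition 4.3.** *If (1.3) has order at least three, with $a_j\ge0$ and $|\arg b_j|\le\theta<\pi/2$, then*
$$\tan\theta\ge\frac1{\sqrt3\,(s+1)} .$$

*Proof.* On vectors $(\xi_0,\xi_1,\xi_2,\xi_3)$, let
$$A\xi=(0,-\xi_0,-2\xi_1,\xi_2),\qquad B\xi=(0,\xi_0,2\xi_1,0).$$
The exact solution starting at $(1,0,0,0)$ is constant. Both subflows preserve the relations $\xi_0=1$ and $\xi_2=\xi_1^2$.

Put $t_j=a_0+\dots+a_{j-1}$ and $u_j=b_1+\dots+b_j$, with $t_0=u_0=0$. Consistency gives $t_{s+1}=u_s=1$. After one step,
$$\xi_3=h^3\sum_{j=0}^s\int_{t_j}^{t_{j+1}}(u_j-t)^2\,\mathrm dt,$$
and this must vanish. Taking real parts yields
$$\sum_ja_j(\operatorname{Im}u_j)^2=\sum_j\int_{t_j}^{t_{j+1}}(\operatorname{Re}u_j-t)^2\,\mathrm dt\ge\sum_j\frac{a_j^3}{12}\ge\frac1{12(s+1)^2}.$$
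The imaginary parts of the $b_l$ sum to zero, and their real parts sum to one. Hence $|\operatorname{Im}u_j|\le\frac12\sum_l|\operatorname{Im}b_l|\le\frac12\tan\theta$, and the claim follows. ∎

## 5 An order barrier for general dissipative operators

We now drop the sector condition, and admit a much larger class of methods.

**Definition 5.1.** A *splitting scheme* $\Psi_h=\Psi(hA,hB)$ is a finite complex linear combination of finite products of factors $f(hA)$ and $g(hB)$. Each function is holomorphic in a neighbourhood of the closed left half-plane, and the functions may differ from factor to factor.

The factors may be exponentials, resolvents, $\varphi$-functions, or $hA$ and $hB$ themselves. The class therefore includes extrapolated splittings, alternating direction and approximate factorization methods [21], and any fixed number of correction sweeps built from these.

**Theorem 5.1.** *A splitting scheme that is contractive on $\mathcal D_{\pi/2}\times\mathcal D_{\pi/2}$ has order at most two.*

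The proof is a dilation argument. We attach a chain of extra states that collects energy dissipated by the first factor and carries it through the remaining factors. Contractivity on the larger space then forces a loss of size $h^3$ on a steady state of the original system.

*Proof.* Suppose that the order is at least three.

*Step 1: the longest products.* Write each function as its value at zero plus a function vanishing at zero. Multiply out, and merge adjacent factors that belong to the same operator. Then $\Psi$ is a multiple of the identity plus a sum of alternating products of functions vanishing at zero.

Group these products by their length $n$ and by the operator in the rightmost factor. To each group associate the function
$$P(z_1,\dots,z_n)=\sum_jf_{j1}(z_1)\cdots f_{jn}(z_n),$$
where $f_{jl}$ is the $l$-th factor from the right in the $j$-th product. If $P\equiv0$, the group sums to zero, as is seen by expanding the $f_{jl}$ in a basis of their span. Discard such groups.

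By consistency some group remains. Choose one with the largest $n$. After interchanging $A$ and $B$ if necessary, its rightmost factors are functions of $A$.

The function $P$ is not identically zero, and it vanishes whenever one of its variables does. Hence $\partial_2\cdots\partial_nP\not\equiv0$. We can therefore fix $\lambda_2,\dots,\lambda_n<0$ such that
$$\phi(z)=\lambda_2\cdots\lambda_n\,\partial_2\cdots\partial_nP(z,\lambda_2,\dots,\lambda_n)$$
is not identically zero. For $n=1$ we take $\phi=P$. In all cases $\phi(0)=0$.

*Step 2: the test problem.* The matrices
$$A_0=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad B_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
are dissipative, with $\operatorname{Re}\langle y,A_0y\rangle=-|y_2|^2$ and $(A_0+B_0)e_1=0$.

Call this copy of $\mathbb C^2$ level $0$, and add one-dimensional levels $1,\dots,n$. For $\mu>0$ and $\lambda=-\mu^2$, let $M_l$ act on levels $l-1$ and $l$ by
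$$M_1=\begin{pmatrix}hA_0&0\\ \mu\sqrt h\,e_2^T&\lambda\end{pmatrix},\qquad M_l=\lambda_l\begin{pmatrix}1&0\\1&1\end{pmatrix}\quad(2\le l\le n).$$
These matrices are dissipative. For $M_1$, this follows from
$$-h|y_2|^2+\mu\sqrt h\,|y_2||\eta|-\mu^2|\eta|^2\le0 .$$
Hence so are
$$\tilde A=M_1\oplus M_3\oplus\cdots,\qquad\tilde B=hB_0\oplus M_2\oplus M_4\oplus\cdots,$$
each extended by zero to level $n$ if it is not yet defined there.

Let $y$ be a vector on level $0$. Both matrices are block lower triangular, so the level $0$ component of $\Psi(\tilde A,\tilde B)y$ is $\Psi(hA_0,hB_0)y$.

A function of $\tilde A$ or $\tilde B$ raises the level by at most one, and a function of $\tilde B$ leaves level $0$ invariant. Thus only the chosen group contributes to level $n$, and each of its factors must raise the level.

For $l\ge2$, the lower left entry of $f(M_l)$ is $\lambda_lf'(\lambda_l)$. The lower left block of $f(M_1)$ is $\mu\sqrt h\,e_2^Tf[\lambda,hA_0]$, where
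$$f[\lambda,z]=\frac{f(\lambda)-f(z)}{\lambda-z}.$$
The level $n$ component is therefore $\mu\sqrt h\,e_2^T\phi[\lambda,hA_0]y$, and contractivity gives
$$|\Psi(hA_0,hB_0)y|^2+\mu^2h\,\big|e_2^T\phi[\lambda,hA_0]y\big|^2\le|y|^2 .\tag{5.1}$$

*Step 3: the contradiction.* If $\phi(z)=\gamma z$ with $\gamma\ne0$, then (5.1) fails for $y=e_2$ and large $\mu$.

Otherwise, fix $\lambda<0$ such that $\kappa=(\phi(\lambda)-\lambda\phi'(0))/\lambda^2$ is non-zero. Then
$$\phi[\lambda,z]=\frac{\phi(\lambda)}\lambda+\kappa z+\mathcal O(z^2).$$
Since $e_2^Te_1=0$ and $e_2^TA_0e_1=1$, inequality (5.1) with $y=e_1$ becomes
$$|\Psi(hA_0,hB_0)e_1|^2\le1-\mu^2|\kappa|^2h^3+\mathcal O(h^4).$$
But $e_1$ is a steady state, so order three implies $\Psi(hA_0,hB_0)e_1=e_1+\mathcal O(h^4)$. This is a contradiction. ∎

The theorem also holds under the condition $\|\Psi_h\|\le1+Ch$, with $C$ independent of the pair. Indeed, replacing $(h,A,B)$ by $(\varepsilon h,A/\varepsilon,B/\varepsilon)$ and letting $\varepsilon\to0$ shows that this condition implies contractivity.

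Definition 5.1 extends in the obvious way to any number of operators, and we can state the full result.

**Corollary 5.2.** *Consider splitting schemes for $A_1+\dots+A_m$ that are contractive on $\mathcal D_{\alpha_1}\times\dots\times\mathcal D_{\alpha_m}$. If at least two of the angles equal $\pi/2$, the highest attainable order is two. Otherwise every order is attained by a product of exponentials.*

*Proof.* In the first case, set all but two of the operators to zero and apply Theorem 5.1. Strang splitting attains order two.

In the second case we may assume that $\alpha_2,\dots,\alpha_m<\pi/2$. Apply Theorem 4.2 to $A_1$ and $A_2+\dots+A_m$, with $|\arg b_j|\le\varepsilon$. Split each factor $e^{b_jh(A_2+\dots+A_m)}$ in the same way, with step $b_jh$, and continue. The result has order $p$. The coefficients of $A_1$ are positive, and all other coefficients have arguments of modulus at most $(m-1)\varepsilon$. For small $\varepsilon$ every factor is a contraction. ∎

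## 6 Examples

The order carries over to unbounded operators by a standard argument; compare [22].

**Proposition 6.1.** *Let $X_0\supset X_1\supset\dots\supset X_{p+1}$ be continuously embedded Banach spaces, and let $A$ and $B$ map each $X_{k+1}$ boundedly into $X_k$. Suppose that $A$, the operators $b_jB$ of (4.2), and $A+B$ generate contraction semigroups on $X_0$ that restrict to strongly continuous semigroups on every $X_k$. Then*
$$\|\Psi_h^nx-e^{nh(A+B)}x\|_{X_0}\le C_Th^p\|x\|_{X_{p+1}},\qquad nh\le T .$$

*Proof.* For each of these semigroups, the orbit of a point of $X_{k+1}$ is continuously differentiable in $X_k$. For $x\in X_{p+1}$, the map $h\mapsto\Psi_hx-e^{h(A+B)}x$ is therefore $C^{p+1}$ in $X_0$, with derivatives bounded by $C\|x\|_{X_{p+1}}$ on $[0,T]$. Its derivatives of order at most $p$ vanish at $h=0$, by the algebraic identity behind Theorem 4.2. The local error is thus at most $Ch^{p+1}\|x\|_{X_{p+1}}$. Sum the local errors along the exact solution, using $\|\Psi_h\|\le1$ on $X_0$. ∎

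**Example 6.1 (Convection–diffusion).** On a torus, let $A=-v\cdot\nabla$ with $v$ smooth and divergence-free, and let $B=\Delta$. Take $X_k=W^{2k,q}$ with $1<q<\infty$. The flow of $A$ is isometric on $L^q$. By Stein's interpolation theorem [23], $e^{z\Delta}$ is a contraction on $L^q$ for $|\arg z|<\frac\pi2(1-|1-2/q|)$. This sector is thin when $q$ is large, but Theorem 4.2 applies to every sector. Hence, for each $p$ and $q$, there is a splitting of order $p$ that is contractive in $L^q$ for all step sizes. For real data one may take the real part after each step.

**Example 6.2 (Time-dependent operators).** Let $\dot x=B(t)x$, with $B(t)\in\mathcal D_\beta$ smooth in $t$ and $\beta<\pi/2$. Apply (4.2) to $A=-\partial_t$ and the operator of multiplication by $B(t)$. This gives the commutator-free integrator
$$x_{n+1}=e^{b_shB(t_n+(s-1)h/s)}\cdots e^{b_2hB(t_n+h/s)}e^{b_1hB(t_n)}x_n .$$
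It has order $p$, uses real equidistant nodes, and is contractive for large $s$. With real coefficients, commutator-free integrators satisfying the corresponding positivity condition have order at most four [24].

## 7 Conclusions and future work

A contractive splitting scheme is limited to order two precisely when two of its operators range over all dissipative matrices. In every other case all orders occur. For a conservative and a self-adjoint part, the principle of placing all corrections in skew-adjoint terms [15] gives order $2s$ with $s$ dissipative substeps, the least number possible.

The constructions in Corollary 3.2 and Theorem 4.2 prove existence, but they use very many factors. We have not optimized the coefficients or tested the schemes numerically. Finding short methods of order eight and above is a natural next step.

Theorem 5.1 concerns contractivity in the given norm. It does not exclude high order under weaker notions of stability, such as similarity to a contraction, which is the property enjoyed by the Peaceman–Rachford method. That question remains open, as does the extension of Theorem 3.1 to nonlinear systems, where the parity rule of Lemma 2.1 no longer holds.
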